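\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\Symm{\mathfrak{S}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\wt{\operatorname{wt}}
\newcommand\Par{\operatorname{Par}}
\newcommand\aaa{\mathbf{a}}
\newcommand\rr{\mathbf{r}}
\newcommand\OO{\mathcal{O}}
\newcommand\LL{\mathcal{L}}
\newcommand\EE{\mathcal{E}}
\newcommand\type[1]{\mathrm{#1}}

\begin{document}

\title{Hurwitz orbits of reflection factorizations of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify and count the Hurwitz orbits of reflection factorizations, of every length, of any element of $G(m,p,n)$. An orbit is determined by the product, the generated subgroup, and the multiset of conjugacy classes of the factors. We prove the same classification in every finite Coxeter group, which settles a conjecture of Lewis in the form stated by Douvropoulos and Lewis. In general complex reflection groups the statement is known to fail. We show that it holds once every class that occurs does so sufficiently often, and we give an invariant that separates the known counterexample in $G_{32}$.
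\end{abstract}

\maketitle

\section{Introduction}

The braid group on $N$ strands acts on $N$-tuples of elements of any group. Its generator $\sigma_i$ performs the \emph{Hurwitz move}
\[
(\ldots,t_i,\;t_{i+1},\ldots)\longmapsto(\ldots,t_{i+1},\;t_{i+1}^{-1}t_it_{i+1},\ldots).
\]
We study this \emph{Hurwitz action} on tuples $f=(t_1,\ldots,t_N)$ of reflections in a finite complex reflection group, viewed as factorizations of $g=t_1\cdots t_N$. Three things are constant on an orbit: the product $g$, the subgroup $G_f$ generated by the factors, and the multiset of $G_f$-conjugacy classes of the factors. If two factorizations agree in all three, we say that they have \emph{the same invariants}. Our starting point is the following result, whose notation is explained in Section~\ref{sec:gmpn}.

\begin{theorem}[{Lewis--Wang \cite[Thms.~3.2 and~4.1]{LW}}]\label{thm:LW}
Two shortest reflection factorizations of $g\in G(m,p,n)$ are Hurwitz-equivalent if and only if they generate the same subgroup. The number of orbits of shortest factorizations is $\sum_{\Pi\in\Par_{\max}(g)}\prod_{B\in\Pi}r(B)^{|B|-1}$.
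\end{theorem}

Lewis \cite[\S5]{Lewis} conjectured that the three invariants determine the orbit in every length and every complex reflection group. Lewis and Wang found counterexamples in $G_{32}$ and $G_{34}$ \cite[Rem.~4.4]{LW}, and Douvropoulos and Lewis then restated the conjecture for finite Coxeter groups \cite[\S1]{DL}. It is known for symmetric groups \cite{Kluitmann}, dihedral groups \cite{Berger} and $G_7$ \cite{MPRW}, and for Coxeter elements of $G(m,1,n)$ and $G(m,m,n)$ \cite{Lewis}. In real groups it is known for shortest factorizations \cite{BGRW}, Coxeter elements \cite{LR}, and parabolic quasi-Coxeter elements \cite{DL}. Most recently, Wegener \cite{Wegener} proved it in types $\type B$ and $\type D$, that is, for $m=2$. He also reduced the six exceptional real types to a finite problem, which he left open.

We have three main results. The first proves the conjecture for the whole infinite family and for all real groups.

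\begin{theorem}\label{thm:main}
Let $G$ be a group $G(m,p,n)$, a finite real reflection group, or a direct product of such groups. Two reflection factorizations in $G$, of any length, are Hurwitz-equivalent if and only if they have the same invariants.
\end{theorem}

Second, Theorem~\ref{thm:count} counts the orbits of each length for every element of $G(m,p,n)$. The formula of Theorem~\ref{thm:LW} is the lowest term of our generating function. Third, Theorem~\ref{thm:stable} shows that the conjecture holds in \emph{every} finite complex reflection group when each class that occurs does so sufficiently often. We also construct an invariant of short factorizations that separates the three orbits exhibited in $G_{32}$, which answers part of a question in \cite[\S6.2]{LW}. We do not obtain a complete classification in the non-real exceptional groups. No computer calculation is used here, although some of the results we quote rely on one.

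Section~\ref{sec:background} fixes notation and collects the earlier results that we need. Section~\ref{sec:family} treats $G(m,p,n)$, and Section~\ref{sec:real} treats the exceptional real groups. Section~\ref{sec:complex} concerns the remaining groups, and Section~\ref{sec:open} lists open problems.

\section{Background}\label{sec:background}

\subsection{Conventions}
All factorizations are into reflections, and $\sim$ denotes Hurwitz equivalence. We write $x^y=y^{-1}xy$, and we conjugate tuples entrywise. A factorization $f$ in $G$ is \emph{full} if $G_f=G$.

Suppose that $G=G_1\times G_2$. A Hurwitz move either acts on two factors from the same $G_i$ or swaps two commuting factors. Hence orbits in $G$ correspond to pairs of orbits, compatibly with the invariants. We use this to pass to direct factors.

\subsection{The groups $G(m,p,n)$}\label{sec:gmpn}
Let $A=\ZZ/m\ZZ$, let $\omega=e^{2\pi i/m}$, and let $p$ divide $m$. The group $G(m,1,n)$ consists of the linear maps $g\colon \mathbf e_i\mapsto\omega^{a_i}\mathbf e_{\pi(i)}$ of $\CC^n$, with $\pi=\pi(g)\in\Symm_n$ and \emph{weights} $a_i\in A$. The \emph{cycles} of $g$ are those of $\pi(g)$, including fixed points. The weight of a cycle, or of a set of cycles, is the sum of the $a_i$ over its support. The subgroup $G(m,p,n)$ is defined by the condition that the total weight $\wt(g)$ lies in $pA$.

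There are two kinds of reflections. The \emph{transposition-like} reflection $t_{ij}(a)$ sends $\mathbf e_i\mapsto\omega^a\mathbf e_j$ and $\mathbf e_j\mapsto\omega^{-a}\mathbf e_i$. For $0\ne b\in pA$, the \emph{diagonal} reflection $\rho_i(b)$ multiplies $\mathbf e_i$ by $\omega^b$. We call $a$ and $b$ their weights. With $\delta_x=\prod_i\rho_i(x_i)$ for $x\in A^n$, we have
\begin{equation}\label{eq:rules}
t_{ij}(a)^{\delta_x}=t_{ij}(a+x_i-x_j),\quad
t_{ij}(a)^{t_{ij}(b)}=t_{ij}(2b-a),\quad
t_{ij}(a)\,t_{ij}(a+k)=\rho_i(k)\rho_j(-k).
\end{equation}

A \emph{cycle partition} of $g$ is a partition of its cycles into parts whose weights lie in $pA$. Let $\Par(g)$ be the set of these. A part $B$ consists of $|B|$ cycles supported on $n_B$ points, and $r(B)$ is the greatest common divisor of $m$ and the weights of these cycles. The set $\Par_{\max}(g)$ consists of the cycle partitions that maximize the number of parts plus the number of parts of weight $0$.

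The \emph{graph} of a factorization has vertices $1,\ldots,n$ and an edge $ij$ for each factor $t_{ij}(a)$. We call the factorization \emph{connected} if its graph is connected. By the Riemann--Hurwitz formula, a connected factorization of an element with $c$ cycles has $n+c-2+2h$ transposition-like factors, for an integer $h\geq0$ called its \emph{genus}.

\subsection{Real reflection groups}
Let $W$ be a finite real reflection group of rank $n$, acting on an $n$-dimensional Euclidean space, with set of reflections $T$. See \cite{Humphreys} for the basic theory. Carter \cite[Lems.~2 and~3]{Carter} showed that the length $\ell_T(g)$ of a shortest factorization of $g$ is the codimension of its fixed space, and that a factorization is shortest exactly when its roots are linearly independent.

\begin{theorem}[{Lewis--Reiner \cite[Cor.~1.4]{LR}}]\label{thm:LR}
Every factorization in $W$ is equivalent to one of the form $(\rr,u_1,u_1,\ldots,u_s,u_s)$, where $\rr$ is a shortest factorization.
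\end{theorem}

\begin{theorem}[{Baumeister--Gobet--Roberts--Wegener \cite[Thm.~1.1 and Cor.~6.11]{BGRW}}]\label{thm:BGRW}
If $n$ reflections $t_1,\ldots,t_n$ generate $W$ and $k\le n$, then all shortest factorizations of $t_1\cdots t_k$ are equivalent.
\end{theorem}

\subsection{The Hurwitz action}
We use two known cases of Theorem~\ref{thm:main}.

\begin{theorem}[Kluitmann \cite{Kluitmann}; Berger \cite{Berger}]\label{thm:KB}
\textup{(a)} Connected transposition factorizations of a given permutation with a given length are all equivalent.
\textup{(b)} In a dihedral group, factorizations with the same invariants are equivalent.
\end{theorem}

A \emph{block} is a run of consecutive factors. Adjacent blocks $X,Y$ with products $x,y$ satisfy $(X,Y)\sim(Y,X^y)\sim(Y^{x^{-1}},X)$. In particular, any factor can be moved unchanged to any position. The next lemma is standard; for part (b), see \cite[Lem.~2.5]{WY}.

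\begin{lemma}\label{lem:blocks}
Each of the following operations preserves the orbit and leaves all other factors unchanged.
\begin{enumerate}
\item[(a)] Replace disjoint blocks $X,Y$, whose products $x,y$ commute, by $X^y,Y^x$.
\item[(b)] Move a block $(u,u)$ with $u^2=1$ to another position, or replace it by $(u^w,u^w)$, where $w$ lies in the group generated by the other factors.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we have $(X,Z,Y)\sim(X,Y,Z^y)\sim(X^y,Y^x,Z^y)\sim(X^y,Z,Y^x)$. For (b), the block $Y=(u,u)$ has product $1$, so it passes other factors without effect. Moreover, (a) applies with $X$ any other single factor.
\end{proof}

\section{The infinite family}\label{sec:family}

In this section we prove Theorem~\ref{thm:main} for $G(m,p,n)$, together with the following enumeration.

\begin{definition}
Let $B$ be a part of a cycle partition. Let $\mathcal M(B)$ be the set of finite multisets of nonzero elements of $pA$ whose sum is the weight of $B$. For $\mu\in\mathcal M(B)$, put $d=\gcd(m,\mu)$ and $r=\gcd(d,r(B))$. Set $\nu(B,\mu,0)=r^{|B|-1}$, and for $h\ge1$ set
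\[
\nu(B,\mu,h)=\sum_{q\mid r}\varepsilon_q\,q^{|B|-1}.
\]
Here $\varepsilon_q=0$ if $n_B=1$, and $\varepsilon_q=1$ if $n_B\ge3$. If $n_B=2$, then
\[
\varepsilon_q=\begin{cases}1&\text{if $d/q$ is odd},\\ h&\text{if $r/q$ is even},\\ h+1&\text{otherwise}.\end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:count}
For $g\in G(m,p,n)$, the number of Hurwitz orbits of factorizations of $g$ of length $N$ is the coefficient of $z^N$ in
\[
\sum_{\Pi\in\Par(g)}\ \prod_{B\in\Pi}\ \sum_{\mu\in\mathcal M(B)}\ \sum_{h\ge0}\nu(B,\mu,h)\,z^{\,n_B+|B|-2+|\mu|+2h}.
\]
\end{theorem}

The lowest term contributed by a part $B$ has $h=0$ and $|\mu|\le1$, and its coefficient is $r(B)^{|B|-1}$. This recovers the formula in Theorem~\ref{thm:LW}.

\begin{example}
For $g=-1$ in $G(4,4,4)$, there are three cycle partitions with two parts and one with a single part. The series is
\[
3(2z^2+5z^4+8z^6+\cdots)^2+(8z^6+9z^8+\cdots)=12z^4+68z^6+180z^8+\cdots.
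\]
\end{example}

The proof has three steps: we identify the generated subgroups, reduce to a standard form, and connect standard forms. The genus-zero argument adapts \cite[\S3]{LW}, and the treatment of diagonal factors follows \cite{Lewis}. A similar star-shaped normal form is used for $m=2$ in \cite{Wegener}.

Until Section~\ref{sec:proofs}, all factorizations are connected. Their product $g$ has $c$ cycles, of weights $k_1,\ldots,k_c$. We write $\mu$ for the multiset of weights of the diagonal factors, and we put
\[
D=\langle\mu\rangle=dA,\qquad K=D+\langle k_1,\ldots,k_c\rangle=rA.
\]
Both $\mu$ and the genus are determined by the multiset of conjugacy classes.

\subsection{Generated subgroups}
For subgroups $D\le C\le A$, let $H(C,D)$ be the group of elements with all weights in $C$ and total weight in $D$. Put $H_x(C,D)=\delta_xH(C,D)\delta_x^{-1}$.

\begin{lemma}\label{lem:group}
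Choose a spanning tree in the graph of $f$, and choose $x\in A^n$ so that the factors in the tree have the form $t_{ij}(x_j-x_i)$. Let $C$ be generated by $D$ and the elements $a-(x_j-x_i)$ for all factors $t_{ij}(a)$. Then $G_f=H_x(C,D)$.
\end{lemma}
\begin{proof}
After conjugating, we may assume that $x=0$. Then $\Symm_n\le G_f\le H(C,D)$. The group $G_f$ contains the diagonal factors and, by \eqref{eq:rules}, the element $\rho_i(a)\rho_j(-a)$ for each factor $t_{ij}(a)$. The $\Symm_n$-conjugates of these elements generate the diagonal subgroup of $H(C,D)$.
\end{proof}

\begin{lemma}\label{lem:subgroups}
Let $n\geq2$. The group $H_x(C,D)$ determines, and is determined by, $C$, $D$ and the differences $x_j-x_i$ modulo $C$. Suppose that $C=qA$ with $q\mid d$. Then exactly $q^{c-1}$ of the groups $H_x(C,D)$ contain $g$ if $q\mid r$, and none does otherwise.
\end{lemma}
\begin{proof}
The element $g$, with weights $a_i$, lies in $H_x(C,D)$ if and only if $\wt(g)\in D$ and $a_i\equiv x_{\pi(i)}-x_i\pmod C$ for all $i$. The same criterion holds for any element. In particular, $t_{ij}(a)$ lies in the group exactly when $a\equiv x_j-x_i\pmod C$, and $D$ is its set of total weights. This gives the first claim.

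The congruences for $g$ are solvable exactly when every $k_i$ lies in $C$. In that case they have $q^c$ solutions modulo $C$, and hence $q^{c-1}$ up to adding a constant.
\end{proof}

When $G_f=H_x(qA,D)$, we may conjugate by $\delta_x$ and replace $A$ by $qA$, so that $G_f=H(A,D)$. We call this \emph{normalizing}. It divides $m$, $d$ and $r$ by $q$. The group $H(A,D)$ is stable under conjugation by every $\delta_y$.

\subsection{Standard forms}

\begin{lemma}\label{lem:triple}
The orbit of $(t_{ij}(a_1),t_{ij}(a_2),t_{ij}(a_3))$ is determined by the element $a_1-a_2+a_3$ and the subgroup $\langle a_2-a_1,\,a_3-a_2\rangle$.
\end{lemma}
\begin{proof}
By \eqref{eq:rules}, Hurwitz moves fix the alternating sum. They act on $(y,y')=(a_2-a_1,a_3-a_2)$ by $(y,y')\mapsto(y,y'-y)$ and $(y,y')\mapsto(y+y',y')$. These maps generate $SL_2(\ZZ)$, which is transitive on the generating pairs of a finite cyclic group.
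\end{proof}

Choose a point $v_i$ in the $i$th cycle of $g$, and let $\delta=\prod_i\rho_{v_i}(k_i)$. All cycles of $\delta^{-1}g$ have weight $0$. After conjugating by a diagonal matrix, we may therefore assume that $g=\delta\,\pi(g)$.

Fix a shortest factorization $F$ of $\pi(g)$ into transpositions $t_{ij}(0)$. Its graph is a forest with one tree on each cycle. Let $\Delta$ list the reflections $\rho_{v_1}(b)$, for $b\in\mu$, in a fixed order. For $\aaa=(a_2,\ldots,a_c)\in A^{c-1}$, put
\[
P_i(a)=\big(t_{v_iv_1}(a),\,t_{v_iv_1}(a+k_i)\big),\qquad
f(\aaa)=\big(\Delta,\,P_2(a_2),\ldots,P_c(a_c),\,F\big).
\]
By \eqref{eq:rules}, $f(\aaa)$ is a connected factorization of $g$ of genus $0$.

\begin{lemma}\label{lem:standard}
Every connected factorization of $g$ with diagonal weights $\mu$ and genus $h$ is equivalent to a \emph{standard form} $(f(\aaa),u_1,u_1,\ldots,u_h,u_h)$, with each $u_l$ transposition-like.
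\end{lemma}
\begin{proof}
A diagonal factor can pass any neighbor without being changed, and this does not change the graph. A diagonal factor at vertex $i$ can also pass a factor $t_{ij}(a)$ while leaving that factor unchanged, and it then moves to vertex $j$. Since the graph is connected, we can bring all diagonal factors to the vertex $v_1$ and to the front. They commute, so we may assume that the factorization begins with $\Delta$. By Theorem~\ref{thm:KB}(a), we may then prescribe the underlying transpositions of the remaining factors.

If $h\geq1$, arrange that the last three factors lie on the same edge. By Lemma~\ref{lem:triple}, we can make the last two equal. Deleting these two leaves a connected factorization of genus $h-1$, and induction applies.

If $h=0$, arrange that the underlying transpositions are those of $f(\mathbf 0)$. The last $n-c$ factors form a forest, so they equal $F^{\delta_y}$ for some $y$. All cycles of their product have weight $0$. The earlier factors have a diagonal product supported on $\{v_1,\ldots,v_c\}$, and comparing cycle weights shows that this product is $\delta$. Hence the pairs have the form $P_i(a_i)$, and $F^{\delta_y}$ has product $\pi(g)$. Thus $y$ is constant on each cycle, and $F^{\delta_y}=F$.
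\end{proof}

\subsection{Hurwitz paths between standard forms}

\begin{proposition}\label{prop:genus0}
The following are equivalent: $f(\aaa)\sim f(\aaa')$; $\;G_{f(\aaa)}=G_{f(\aaa')}$; $\;\aaa-\aaa'\in K^{c-1}$.
\end{proposition}
\begin{proof}
We may assume that $c\ge2$. Apply Lemma~\ref{lem:group} to the tree consisting of $F$ and the first factor of each $P_i$. Since $k_1\in D+\langle k_2,\ldots,k_c\rangle$, we get $G_{f(\aaa)}=H_x(K,D)$, where $x$ equals $0$ on the first cycle and $-a_i$ on the $i$th. By Lemma~\ref{lem:subgroups}, the last two conditions are equivalent. It remains to show that we can add any element of $K^{c-1}$ to $\aaa$.

The product of $P_i(a_i)$ is the diagonal matrix $\rho_{v_i}(k_i)\rho_{v_1}(-k_i)$. By \eqref{eq:rules} we have the following moves.
\begin{itemize}
\item A Hurwitz move inside $P_i$ adds $k_i$ to $a_i$.
\item Lemma~\ref{lem:blocks}(a) for $P_i$ and $P_j$ adds $k_j$ to $a_i$ and $k_i$ to $a_j$.
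\item Lemma~\ref{lem:blocks}(a) for $\rho_{v_1}(b)$ and $P_i$ subtracts $b$ from $a_i$.
\end{itemize}
So we can add any element of $D^{c-1}$. We can also add $M\mathbf k$ for any symmetric integer matrix $M$, where $\mathbf k$ is an integer lift of $(k_2,\ldots,k_c)^{\top}$.

Choose $U\in GL_{c-1}(\ZZ)$ with $U\mathbf k=(k,0,\ldots,0)^{\top}$, and take $M=U^{\top}M'U$ with $M'$ symmetric. The first column of $M'$ is arbitrary, so $M\mathbf k$ ranges over $k\ZZ^{c-1}$. Finally, $kA+D=K$.
\end{proof}

\begin{proposition}\label{prop:positive}
If $n\geq3$ and $h\geq1$, then connected factorizations of $g$ with the same $\mu$, the same genus $h$ and the same subgroup are equivalent.
\end{proposition}
\begin{proof}
Normalize so that the subgroup is $H(A,D)$, and consider the standard forms that generate it.

We first show that those with a fixed $\aaa$ are all equivalent. After a diagonal conjugation, we may assume that the spanning tree used above consists of transpositions of weight $0$. Then $G_{f(\aaa)}=H(K,D)$. Let $t_{ij}(0)$ be a factor in this tree. By Lemma~\ref{lem:blocks}(b), we may conjugate each pair by $\Symm_n$ and so assume that $u_l=t_{ij}(y_l)$ for all $l$. Lemma~\ref{lem:group} gives $A=K+\langle y_1,\ldots,y_h\rangle$.

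The factors outside the $l$th pair generate $H(C_l,D)$, where $C_l=K+\langle y_{l'}:l'\ne l\rangle$. This group contains $\rho_i(y)\rho_{i'}(-y)$ for every $y\in C_l$ and $i'\notin\{i,j\}$. By Lemma~\ref{lem:blocks}(b), we may therefore add any element of $C_l$ to $y_l$. The Euclidean algorithm makes $y_2=\cdots=y_h=0$, and then $y_1$ generates $A/K$. Units of $\ZZ/r\ZZ$ lift to units of $\ZZ/m\ZZ$, so we may assume that $y_1$ generates $A$. Now place the first pair directly after $t_{ij}(0)$. Lemma~\ref{lem:triple} changes the weights $(0,y_1,y_1)$ to $(0,1,1)$. Thus the orbit depends only on $\aaa$.

Next we show that $a=a_i$ may be increased by $1$. By the previous step and Lemma~\ref{lem:group}, we may take $u_1=t_{v_iv_1}(a+1)$. Placing this pair after $P_i(a)$ gives four factors on one edge, with weights
\[
(a,\;a+k_i,\;a+1,\;a+1).
\]
Put $b=a+1-k_i$. By Lemma~\ref{lem:triple}, the first three weights can be changed to $(b+1,b+1,b)$. The result is an equal pair followed by $P_i(b)$. Since $P_i(b)\sim P_i(a+1)$, moving the pair to the end gives the required standard form.
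\end{proof}

\begin{proposition}\label{prop:two}
If $n=2$, then connected factorizations with the same invariants are equivalent.
\end{proposition}
\begin{proof}
Normalize so that the subgroup is $H(A,D)$. Write the two factorizations as $(\Delta,E)$ and $(\Delta,E')$, where $E$ and $E'$ consist of reflections $t_{12}(a_l)$ and $t_{12}(a'_l)$.

Reducing weights modulo $D$ maps $H(A,D)$ onto $G(d,d,2)$ and kills $\Delta$. So the images of $E$ and $E'$ have the same invariants. The group $G(d,d,2)$ is dihedral, or abelian if $d\le2$. By Theorem~\ref{thm:KB}(b), we may assume that $a_l-a'_l\in D$ for all $l$.

Since $E$ and $E'$ have the same product, the vector $(a_l-a'_l)_l$ has alternating sum $0$. It is therefore a sum of vectors $(0,\ldots,0,b,b,0,\ldots,0)$ with $b\in D$. Two consecutive factors of $E$ have a diagonal product. Applying Lemma~\ref{lem:blocks}(a) to them and the factors of $\Delta$ realizes each such vector.
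\end{proof}

\subsection{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $G(m,p,n)$]
The components of the graph of $f$ correspond to the orbits of $G_f$ on the coordinate lines, and $G_f$ is the direct product of the groups of the components. So we may assume that the factorizations are connected. If the genus is $0$, which includes the case $n=1$, use Lemma~\ref{lem:standard} and Proposition~\ref{prop:genus0}. Otherwise use Proposition~\ref{prop:positive} or~\ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The components of the graph define a cycle partition, and orbits are chosen independently on its parts. So it suffices to show that $\nu(B,\mu,h)$ counts the connected orbits on a part $B$ with given $\mu$ and $h$. Write $n=n_B$ and $c=|B|$.

For $h=0$ this is Proposition~\ref{prop:genus0}, and $n=1$ forces $h=0$. Let $h\geq1$ and $n\geq2$. By Lemmas~\ref{lem:group} and~\ref{lem:subgroups}, there are $q^{c-1}$ candidates for $G_f$ for each $q\mid r$. We fix one and show that it carries $\varepsilon_q$ orbits. Normalize, so that $q=1$.

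Some standard form generates the group: take $u_1=t_{ij}(a+1)$, where $t_{ij}(a)$ is a factor of $f(\mathbf0)$. If $n\geq3$, there is therefore exactly one orbit, by Proposition~\ref{prop:positive}.

If $n=2$, we must count the possible multisets of classes. Diagonal reflections are conjugate in $H(A,D)$ exactly when they have the same weight. By \eqref{eq:rules}, $t_{12}(a)$ and $t_{12}(a')$ are conjugate exactly when $a-a'\in2A+D$. If $d$ is odd, there is thus a single multiset.

If $d$ is even, the multiset is determined by the number $L$ of odd weights among the $c+2h$ transposition-like factors. Both parities must occur, by Lemma~\ref{lem:group}. We have $r=d$ if $c=1$, and $r=\gcd(d,k_2)$ if $c=2$. So the standard form shows that $L\equiv r\pmod2$. This leaves $L\in\{2,4,\ldots,2h\}$ if $r$ is even, and $L\in\{1,3,\ldots,2h+1\}$ if $r$ is odd. Each value is attained by a generating standard form with $\aaa=\mathbf0$ in which every $u_l$ has weight $1$ or $2$.
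\end{proof}

\section{Real reflection groups}\label{sec:real}

To finish the proof of Theorem~\ref{thm:main}, we may replace a real group by $G_f$ and then pass to an irreducible factor. The groups of types $\type A$, $\type B$, $\type D$ and $\type I_2$ are covered by Section~\ref{sec:family}. So it remains to prove the following.

\begin{theorem}\label{thm:real}
Let $W$ be of type $\type E_6$, $\type E_7$, $\type E_8$, $\type F_4$, $\type H_3$ or $\type H_4$. Full factorizations of $g\in W$ with the same multiset of conjugacy classes are equivalent.
\end{theorem}

As in \cite{DL}, we argue by induction, by giving two factorizations a common last factor. The difficulty is that deleting this factor may shrink the generated group. We therefore study, for each orbit, the set of last factors that can be deleted without doing so.

\subsection{Removable reflections}

\begin{lemma}\label{lem:last}
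Let $f$ be a full factorization in any finite real reflection group, and let $t$ be a reflection of that group. Then $f$ is equivalent to a factorization ending in $t$.
\end{lemma}
\begin{proof}
Let $n$ be the rank and $g$ the product. We use induction on the length $N\geq n$ of $f$.

If $N=n$, then the roots are independent, so $\ell_T(g)=n$. By parity, $\ell_T(gt)=n-1$. Hence some shortest factorization of $g$ ends in $t$, and Theorem~\ref{thm:BGRW} applies.

If $N>n$, then $f\sim(f_0,u,u)$ by Theorem~\ref{thm:LR}. The tuple $(f_0,u)$ is full, so by induction we can make $t$ one of its factors. Then move $t$ to the end.
\end{proof}

We prove Theorem~\ref{thm:real} by induction on the length $N$, for all $g$ at once. The case $N=n$ is Theorem~\ref{thm:BGRW}, so let $N>n$. Fix $g$ and a multiset of classes. Let $\Omega$ be the set of orbits of the corresponding full factorizations, and assume that it is nonempty. For $\OO\in\Omega$, put
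\[
X(\OO)=\{t\in T:\ (f_0,t)\in\OO\text{ for some full }f_0\}.
\]

\begin{lemma}\label{lem:X}
\textup{(a)} The sets $X(\OO)$, for $\OO\in\Omega$, are pairwise disjoint.
\textup{(b)} If $(f_0,u,u)\in\OO$, then $u^w\in X(\OO)$ for all $w\in G_{f_0}$.
\end{lemma}
\begin{proof}
Part (a) is the induction hypothesis applied to $gt$. For (b), we have $(f_0,u^w,u^w)\in\OO$ by Lemma~\ref{lem:blocks}(b), and $(f_0,u^w)$ is full.
\end{proof}

In particular, $|\Omega|=1$ as soon as some $X(\OO)$ equals $T$, because every $X(\OO)$ is nonempty by Theorem~\ref{thm:LR}.

\begin{proposition}\label{prop:fixed}
If $g$ fixes a vector $\lambda\ne0$, then $|\Omega|=1$.
\end{proposition}
\begin{proof}
Choose positive roots so that $\lambda$ is dominant. Let $\alpha$ be a simple root with $(\lambda,\alpha)>0$, and let $t$ be its reflection. By Lemma~\ref{lem:last}, each $\OO\in\Omega$ contains some $(f_0,t)$. Then $gt\in G_{f_0}$, so the vector $t\lambda=(gt)^{-1}\lambda$ lies in the $G_{f_0}$-orbit of $\lambda$.

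This orbit contains only one vector that is dominant for $G_{f_0}$, namely $\lambda$. Since $t\lambda\neq\lambda$, some positive root $\beta$ of $G_{f_0}$ satisfies $(\lambda,t\beta)=(t\lambda,\beta)<0$. Thus $t\beta$ is negative, which forces $\beta=\alpha$. So $t\in G_{f_0}$, and $f_0$ is full. Therefore $t$ lies in every $X(\OO)$.
\end{proof}

\subsection{Elements without fixed vectors}
From now on $\ell_T(g)=n$ and $N=n+2s$, with $s\geq1$. In this section, a \emph{standard form} is a factorization as in Theorem~\ref{thm:LR}. Its pairs can be reordered freely. Let $\LL$ be the set of subgroups $G_\rr$, where $\rr$ runs over the shortest factorizations of $g$. All of them have rank $n$.

\begin{lemma}\label{lem:Ht}
\begin{enumerate}
\item[(a)] For all $t\in T$ and $\OO\in\Omega$, the orbit $\OO$ contains a standard form in which $\rr$ ends in $t$. In particular, $t$ lies in a member of $\LL$.
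\item[(b)] Suppose that $s=1$ and that $t$ lies in some $X(\OO)$. Then $t$ lies in exactly one member $H_t$ of $\LL$. There is a shortest factorization $\rr_t$ generating $H_t$ such that every orbit in $\Omega$ contains some $(\rr_t,u,u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $(f_0,t)\in\OO$ and apply Theorem~\ref{thm:LR} to $f_0$, whose product has reflection length $n-1$. Then move the pairs past $t$.

(b) The element $gt$ has a full factorization of length $n+1$. By Theorem~\ref{thm:LR}, this is equivalent to some $(\rr_0,u,u)$, and the $n$ factors of $(\rr_0,u)$ generate $W$. By Theorem~\ref{thm:BGRW}, all shortest factorizations of $gt$ are equivalent. Hence all shortest factorizations of $g$ that end in $t$ are equivalent to $\rr_t=(\rr_0,t)$. If $t\in H\in\LL$, then Lemma~\ref{lem:last}, applied in $H$, shows that one of them generates $H$. This proves uniqueness, and the last claim follows from (a).
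\end{proof}

If $W$ is not of type $\type F_4$, then all reflections are conjugate, and two noncommuting reflections generate a dihedral group of order $6$ or $10$. In these types,
\begin{equation}\label{eq:complement}
T\smallsetminus H\text{ generates $W$, for every proper reflection subgroup $H$.}
\end{equation}
Indeed, the group generated by $T\smallsetminus H$ is normalized by $H$ and by itself. So it is a normal subgroup that contains a reflection.

\begin{proposition}\label{prop:maximal}
Suppose that $W$ is not of type $\type F_4$, and that $\langle H,t\rangle=W$ whenever $H\in\LL$ and $t\in T\smallsetminus H$. Then $|\Omega|=1$.
\end{proposition}
\begin{proof}
Take a standard form in some orbit $\OO$. If $s\geq2$ or $G_\rr=W$, we can order the pairs so that the factors before the last pair generate $W$. Then $X(\OO)=T$ and we are done. So assume that $s=1$ and $G_\rr\ne W$. By Theorem~\ref{thm:BGRW}, $W\notin\LL$.

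Let $Y$ be the union of the sets $X(\OO)$. For $t\in Y$, let $\OO_t$ be the orbit with $t\in X(\OO_t)$. If $H=G_\rr\in\LL$ and $t\notin H$, then $(\rr,t,t)$ is full. By Lemma~\ref{lem:X},
\begin{equation}\label{eq:conj}
t\in Y\quad\text{and}\quad\OO_t=\OO_{t^w}\ \text{ for all }w\in H.
\end{equation}
We claim that $\OO_t=\OO_u$ whenever $t,u\in Y$ do not commute.

Suppose first that $u\notin H_t$. The dihedral group $\langle t,u\rangle$ has order $6$ or $10$, so it contains a reflection $v$ with $t^v=u$. Choose $H\in\LL$ containing $v$. If $t$ were in $H$, we would have $H=H_t$ and $u\in H_t$. So $t\notin H$, and \eqref{eq:conj} gives $\OO_t=\OO_u$.

Now suppose that $u\in H_t$, so that $H_u=H_t$. Since $t$ is not central, \eqref{eq:complement} gives a reflection $v\notin H_t$ that does not commute with $t$. The reflection $v^t$ has the same two properties. Roots of $v$ and $v^t$ differ by a nonzero multiple of the root of $t$, so they are not both orthogonal to the root of $u$. Hence we may assume that $v$ commutes with neither $t$ nor $u$. The first case gives $\OO_t=\OO_v=\OO_u$, which proves the claim.

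Finally, fix $t\in Y$. By Lemma~\ref{lem:Ht}(b), every orbit equals $\OO_u$ for some $u\in T\smallsetminus H_t$. This set of reflections generates the irreducible group $W$, so its noncommutation graph is connected. By the claim, all these orbits coincide.
\end{proof}

\subsection{The six exceptional groups}
In the crystallographic types we use the following observation, which goes back to Borel and de Siebenthal. Let $K$ be a proper reflection subgroup of rank $n$. Suppose that $\langle K,u\rangle=W$, where $u$ is a reflection with root $\beta$. Choose simple roots $\alpha_1,\ldots,\alpha_n$ of $K$ with $(\beta,\alpha_i)\le0$ for all $i$. The $n+1$ roots $\beta,\alpha_1,\ldots,\alpha_n$ are pairwise non-acute and non-proportional, and they are linearly dependent. Their diagram is connected because $W$ is irreducible. It is therefore an affine Coxeter diagram \cite[\S2.7]{Humphreys}, which we call the \emph{diagram of $(K,u)$}.

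In type $\type E$, let the roots have squared length $2$. Write $\Lambda_H$ for the root lattice of a reflection subgroup $H$, and put $\Lambda=\Lambda_W$. The lattice $\Lambda_{G_f}$ is spanned by the roots of the factors of $f$. We include a proof of two standard facts.

\begin{lemma}\label{lem:lattice}
In type $\type E$, every root in $\Lambda_H$ is a root of $H$. Two roots outside $\Lambda_H$ that are congruent modulo $\Lambda_H$ are conjugate under $H$.
\end{lemma}
\begin{proof}
Write $0\neq\gamma\in\Lambda_H$ as a sum $\gamma_1+\cdots+\gamma_k$ of roots of $H$, with $k$ minimal. Minimality gives $(\gamma_i,\gamma_j)\geq0$ for all $i,j$. So $(\gamma,\gamma)\geq2k$, which proves the first claim.

Now let $\gamma=\beta-\beta'$, where $\beta,\beta'$ are roots outside $\Lambda_H$. We have $(\gamma,\gamma_1)\geq2$, while $(\beta,\gamma_1)$ and $(\beta',\gamma_1)$ lie in $\{0,\pm1\}$. So $(\beta,\gamma_1)=1$, and reflection in $\gamma_1$ sends $\beta$ to $\beta-\gamma_1$. The second claim follows by induction on $k$.
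\end{proof}

\begin{proposition}\label{prop:E}
In types $\type E_6$, $\type E_7$ and $\type E_8$, we have $|\Omega|=1$.
\end{proposition}
\begin{proof}
In each orbit $\OO$, choose a standard form $(f_0,u,u)$. Let $K=G_{f_0}$, and let $\beta$ be a root of $u$. The group $\Lambda/\Lambda_K$ is generated by $\beta$ and has finite order $d$. If $d=1$ for some orbit, then $K=W$ and $X(\OO)=T$. So assume that $d>1$ for every orbit. By Lemmas~\ref{lem:X}(b) and~\ref{lem:lattice}, $X(\OO)$ contains all reflections whose roots are congruent to $\pm\beta$ modulo $\Lambda_K$.

Suppose that $d\le4$ for every orbit. Then each $X(\OO)$ contains $T\smallsetminus K'$ for a proper reflection subgroup $K'$. For $d=2,3$, take $K'=K$. For $d=4$, let $K'$ be generated by the reflections whose roots lie in $\Lambda_K+2\ZZ\beta$. By \eqref{eq:complement}, $T$ is not contained in the union of two proper reflection subgroups. So any two of the sets $X(\OO)$ meet, and $|\Omega|=1$.

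Now suppose that $d\geq5$ for some $\OO$. The number $d$ is the coefficient of $\beta$ in the primitive linear relation among the roots of the diagram of $(K,u)$. So this diagram is $\widetilde{\type E}_8$. Either $d=5$ and $K$ has type $\type A_4\times\type A_4$, or $d=6$ and $K$ has type $\type A_1\times\type A_2\times\type A_5$. A product of symmetric groups has no proper reflection subgroup of full rank, so $G_\rr=K$. If $s\geq2$, then $u_1\in G_\rr$, and moving its pair to the end shows that $X(\OO)=T$. So assume that $s=1$.

Let $(t_1,\ldots,t_n)$ be any shortest factorization of $g$, with roots $\gamma_i$, and let $H$ be the group it generates. Then
\[
(1-g)v=\sum_i(\gamma_i,\,t_{i+1}\cdots t_nv)\,\gamma_i .
\]
The coefficients here are unitriangular combinations of the functionals $(\gamma_i,v)$. So $\det(1-g)$ is the Gram determinant of the $\gamma_i$, which is $[\Lambda:\Lambda_H]^2\det\Lambda$. Hence $[\Lambda:\Lambda_H]=d$ for every $H\in\LL$.

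If $d=5$, then Lemma~\ref{lem:lattice} shows that Proposition~\ref{prop:maximal} applies. If $d=6$, choose $t\in X(\OO)$. Every orbit contains some $(\rr_t,u',u')$, and the root of $u'$ generates $\Lambda/\Lambda_{H_t}\cong\ZZ/6\ZZ$. This group has only one generator up to sign. By Lemma~\ref{lem:lattice}, all such $u'$ are conjugate under $H_t$, and Lemma~\ref{lem:blocks}(b) gives $|\Omega|=1$.
\end{proof}

\begin{proposition}\label{prop:H}
In types $\type H_3$ and $\type H_4$, we have $|\Omega|=1$.
\end{proposition}
\begin{proof}
Suppose that $g=-1$. Since $g$ is central,
\[
(t_1,\ldots,t_N)\sim(t_2,\ldots,t_N,t_1)\sim(t_1,\ldots,t_N)^{t_1}.
\]
So a factorization is equivalent to its conjugate by any one of its factors, and each $\OO\in\Omega$ is stable under conjugation by $W$. Hence so is $X(\OO)$, which therefore equals $T$.

Suppose that $g\ne-1$. Then no member of $\LL$ has type $\type A_1^n$. By \cite[Tables 8 and~9]{DPR}, $\type H_3$ has no other proper reflection subgroup of full rank. In $\type H_4$, the others have types
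\[
\type A_2^2,\quad \type I_2(5)^2,\quad \type A_4,\quad \type D_4,\quad \type A_1\times\type H_3,
\]
with orders $36$, $100$, $120$, $192$ and $240$. The only divisibility among these orders is $120\mid240$, and the irreducible group $\type A_4$ cannot lie in a reducible one. So each of these subgroups is a maximal reflection subgroup, and Proposition~\ref{prop:maximal} applies.
\end{proof}

\begin{proposition}\label{prop:F}
In type $\type F_4$, we have $|\Omega|=1$.
\end{proposition}
\begin{proof}
There are two classes of reflections, each of size $12$. Let $(f_0,u,u)\in\OO$ be a standard form, and let $K=G_{f_0}$. We claim that $u$ has at least $8$ conjugates under $K$. This is clear if $K=W$.

Otherwise, the diagram of $(K,u)$ is an affine diagram on five nodes, and its reflections generate the corresponding finite Weyl group. So it is $\widetilde{\type F}_4$: a path with nodes $0,1,2,3,4$ and edge labels $3,3,4,3$. The root $\beta$ of $u$ is not node $0$, because $K\neq W$. Since $\beta$ is antidominant for $K$, its stabilizer in $K$ is generated by the nodes not adjacent to it. This gives the following orbit sizes.
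\[
\begin{array}{c|cccc}
\text{node of }\beta&1&2&3&4\\\hline
\text{type of }K&\type A_1\times\type B_3&\type A_2\times\type A_2&\type A_3\times\type A_1&\type B_4\\
|K\beta|&96/6=16&36/4=9&48/6=8&384/24=16
\end{array}
\]
The number of conjugates of $u$ is $|K\beta|/2$ if $-\beta\in K\beta$, and $|K\beta|$ otherwise. For node $2$ we have $-\beta\notin K\beta$, because $9$ is odd. For node $3$, the projection of $\beta$ to the span of $\type A_3$ is a nonzero multiple of $(1,1,1,-3)$. No permutation negates this vector, so again $-\beta\notin K\beta$. This proves the claim.

By Lemma~\ref{lem:X}, it now suffices to find, in any two orbits, standard forms with pairs from the same class. If $N=6$, this follows from Lemma~\ref{lem:Ht}(b), since the orbits have the same multiset of classes. If $N\geq8$, then some class $\mathcal C$ occurs at least four times. Apply Lemma~\ref{lem:Ht}(a) with $t\notin\mathcal C$. Then $\rr$ has at most three factors in $\mathcal C$, so one of the pairs lies in $\mathcal C$.
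\end{proof}

Propositions~\ref{prop:fixed}, \ref{prop:E}, \ref{prop:H} and~\ref{prop:F} complete the induction. This proves Theorem~\ref{thm:real}, and with it Theorem~\ref{thm:main}.

\section{The remaining complex reflection groups}\label{sec:complex}

The counterexamples in \cite{LW} are shortest factorizations. We show that counterexamples cannot occur when all multiplicities are large, and then we explain the one in $G_{32}$.

\subsection{Long factorizations}
Let $\mathcal C$ be a conjugation-stable generating set of a finite group $G$. Let $U$ be the group with generators $[t]$, for $t\in\mathcal C$, and relations $[t]^{[u]}=[t^u]$. The natural map $U\to G$ has central kernel $Z$, and the abelianization of $U$ is free on the classes in $\mathcal C$.

We use the Conway--Parker theorem, in the form due to Ellenberg, Venkatesh and Westerland \cite[Thm.~3.1]{Wood}. It gives a constant $M$ with the following property. Two generating tuples from $\mathcal C$, in which every class of $\mathcal C$ occurs at least $M$ times, are equivalent if they have the same product in $U$. For Coxeter groups, $U$ was studied by Akita \cite{Akita}.

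\begin{theorem}\label{thm:stable}
For every finite complex reflection group $G$, there is a constant $M$ with the following property. If $f$ and $f'$ have the same invariants, and every $G_f$-class that occurs in $f$ occurs at least $M$ times, then $f\sim f'$.
\end{theorem}
\begin{proof}
There are only finitely many subgroups and sets of classes. So we may assume that $G_f=G$, and fix the union $\mathcal C$ of the classes that occur. The products of $f$ and $f'$ in $U$ differ by an element of $[U,U]\cap Z$. We show that this group is trivial. The facts that we use about $G$ and its braid group are in \cite[\S\S1--2]{BMR}.

For a reflecting hyperplane $H$, let $s_H$ be the distinguished generator of its pointwise stabilizer, and let $e_H$ be its order. The abelianization of $G$ is the product of the groups $\langle s_H\rangle$ over the orbits of hyperplanes. So $s_H$ is a word in the elements of $\mathcal C$ with hyperplane $H$. The same word defines a lift $\tilde s_H\in U$. The setwise stabilizer of $H$ centralizes $s_H$, so the family $(\tilde s_H)$ can be chosen equivariant under conjugation.

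Let $\mathbf B$ be the braid group of $G$, and let $\mathbf P$ be the kernel of $\mathbf B\to G$. The group $\mathbf B$ is the fundamental group of a hypersurface complement in affine space. By the Zariski--van Kampen theorem \cite[Ch.~4]{Dimca}, it has a presentation whose generators $x_i$ are meridians and whose relations have the form $x_i^w=x_j$. Each $x_i$ maps to some $s_{H_i}$. By equivariance, $x_i\mapsto\tilde s_{H_i}$ defines a homomorphism $\psi\colon\mathbf B\to U$ over $G$.

We have $U=\psi(\mathbf B)Z$, and so $[U,U]\cap Z=\psi([\mathbf B,\mathbf B]\cap\mathbf P)$. Both $\mathbf P/[\mathbf B,\mathbf P]$ and $\mathbf B/[\mathbf B,\mathbf B]$ are free abelian on the orbits of hyperplanes. The natural map from the first to the second multiplies the generator for $H$ by $e_H$, so it is injective. Hence $[\mathbf B,\mathbf B]\cap\mathbf P=[\mathbf B,\mathbf P]$. This group is killed by $\psi$, because $\psi(\mathbf P)$ is central.
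\end{proof}

\subsection{A further invariant}
Let $\EE=\ZZ[\zeta]$, where $\zeta=e^{2\pi i/3}$, and let $L=\EE^n$. Consider a factorization $f=(t_1,\ldots,t_{n+1})$ of $g$ into reflections $t_iv=v-\lambda_i(v)\alpha_i$. Assume that the roots $\alpha_i\in L$ and the coroots $\lambda_i\in L^*$ are primitive, and that they span $L$ and $L^*$. Define
\[
x_f\colon L\to\EE^{n+1},\quad v\mapsto\big(\lambda_i(t_{i+1}\cdots t_{n+1}v)\big)_i,
\qquad
p_f\colon\EE^{n+1}\to L,\quad y\mapsto\sum_iy_i\alpha_i .
\]
Then $p_fx_f=1-g$. The components of $x_f$ are unitriangular combinations of the $\lambda_i$, so the cokernel of $x_f$ is free of rank $1$. Let $\kappa(f)\in L/(1-g)L$ be the image under $p_f$ of a generator of this cokernel. It is defined up to a unit of $\EE$. If $\lambda_2,\ldots,\lambda_{n+1}$ form a basis of $L^*$, then $\kappa(f)$ is the class of $\alpha_1$.

\begin{proposition}
Up to units, $\kappa(f)$ is constant on Hurwitz orbits.
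\end{proposition}
\begin{proof}
Let $f'=\sigma_if$. Its new factor has root $t_{i+1}^{-1}\alpha_i$ and coroot $\lambda_i\circ t_{i+1}$. Put $\eta=\lambda_{i+1}(t_{i+1}^{-1}\alpha_i)$, and let $\theta$ be the automorphism of $\EE^{n+1}$ that replaces $(y_i,y_{i+1})$ by $(y_{i+1}-\eta y_i,\,y_i)$. Substitution gives $x_{f'}=\theta x_f$ and $p_{f'}\theta=p_f$.
\end{proof}

\begin{example}
The four standard generators of $G_{32}$ act on $\EE^4$ with the standard basis vectors as roots. Their coroots are
\[
\xi_i(y)=\zeta y_{i-1}+(1-\zeta)y_i-y_{i+1}\qquad(y_0=y_5=0),
\]
and these form a basis of $L^*$. A conjugate of a generator with root $(b_1,\ldots,b_4)$ has coroot $\sum_i\bar b_i\xi_i$. The three factorizations displayed in \cite[Rem.~4.4]{LW} have the same invariants. They consist of such conjugates, with roots
\begin{align*}
&(1,1,1,-\zeta),\ (-\bar\zeta,1,1,1),\ (0,1,1,1),\ (-\bar\zeta,1-\bar\zeta,1,0),\ (0,-\bar\zeta,1,1);\\
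&(-\bar\zeta,1-\bar\zeta,1,1),\ (0,1,1,0),\ (1,1,0,0),\ (0,\zeta,-\bar\zeta,1),\ (1,1,1,0);\\
&(0,-\bar\zeta,1,0),\ (-\bar\zeta,1,1,0),\ (0,-\bar\zeta,-\bar\zeta,1),\ (\zeta,\zeta,-\bar\zeta,1),\ (0,1,0,0).
\end{align*}
In each row the last four roots form a basis of $L$, so $\kappa$ is the class of the first root. Multiplying out shows that the common product $g$ satisfies
\[
1-g=\begin{pmatrix}1&1&\bar\zeta&0\\-1&2&\bar\zeta&0\\0&0&-\zeta&0\\0&0&-1&2\end{pmatrix}.
\]
The map $y\mapsto(y_1+y_2-\zeta y_3\bmod3,\ \ y_3+\zeta y_4\bmod2)$ vanishes on $(1-g)L$. It sends the three first roots to $(\bar\zeta,\zeta)$, $(\zeta,\bar\zeta)$ and $(1,1)$. No two of these differ by a unit of $\EE$, so $\kappa$ separates the three orbits.
\end{example}

\section{Open problems}\label{sec:open}

\subsection{A complete list of invariants?}
The construction of $\kappa$ extends to factorizations of length $n+k$, with values in the $k$th exterior power of $L/(1-g)L$. Does an invariant of this kind, together with the three usual ones, classify the orbits in the non-real exceptional groups? We have not tested $\kappa$ on the examples in $G_{34}$.

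\subsection{A uniform proof?}
Proposition~\ref{prop:fixed} reduces the real case, without case distinctions, to elements that have no fixed vector. Can those elements, and Theorem~\ref{thm:BGRW} itself, be treated without the classification?

\end{document}
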